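\documentclass{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\begin{frontmatter}
\title{Obtaining a 3-Decomposition from Matchings of different Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A 3-decomposition splits the edges of a cubic graph into a spanning tree, a 2-regular subgraph, and a matching.
Hoffmann-Ostenhof conjectured that all connected cubic graphs have one, and Bachtler and Krumke confirmed this for 3-connected star-like graphs.
In 2026 Ma proved the whole conjecture, and two shorter proofs followed.

We give a simpler proof of the theorem of Bachtler and Krumke, which covers all connected cubic graphs at no extra cost.
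After deleting as many cycles as connectivity allows, we grow a single tree in what remains.
Each step exchanges edges along one alternating path, which exists for reasons of parity.
The proof needs no induction on the graph, no reduction to the bridgeless case, and no case analysis.
The only result it uses without proof is Tutte's theorem on perfect matchings.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}
To decompose a graph is to distribute its edges among some of its subgraphs, using each edge once.
A decomposition into a spanning tree, a 2-regular subgraph, and a matching is a \emph{3-decomposition}; the second and third part may be empty.
In 2011, Hoffmann-Ostenhof~\cite{Ost11} proposed the following.
\begin{conjecture}
\label{conj}
All connected cubic graphs have a 3-decomposition.
\end{conjecture}

For fifteen years this was known only under additional assumptions.
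Akbari, Jensen, and Siggers~\cite{AJS15} settled the Hamiltonian case.
Ozeki and Ye~\cite{OY16} treated 3-connected planar graphs, and Hoffmann-Ostenhof, Kaiser, and Ozeki~\cite{HKO18} the remaining planar ones.
Xie, Zhou, and Zhou~\cite{XZZ20} handled graphs with a 2-factor of three cycles.
Bachtler and Krumke~\cite{BK22} allowed any number of cycles, arranged as follows.
\begin{definition}
A connected cubic graph is \emph{star-like} if it has a 2-factor such that contracting each of its cycles, and discarding loops and repeated edges, results in a star.
\end{definition}
Their main theorem is that Conjecture~\ref{conj} holds for 3-connected star-like graphs.
In August 2026, Ma~\cite{Ma26} proved the conjecture in general.
Shorter proofs were given in December 2026 by Kostochka, Ma, Wu, and Xiang~\cite{KMWX26} and, independently, by Heinrich and Volk~\cite{HV26}.

The aim of this paper is a simpler proof of the theorem of Bachtler and Krumke.
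The argument uses neither the star nor 3-connectivity, so we state the result in the generality obtained by Ma.
\begin{theorem}
\label{thm:main}
Every connected cubic graph has a 3-decomposition.
In particular, this is true of the 3-connected star-like graphs.
\end{theorem}

We first fix the 2-regular part by deleting the edges of cycles for as long as the graph stays connected.
The vertices of these cycles become leaves, and we enlarge a tree until it contains all of them.
Along the way we keep a matching that covers all non-leaves outside the tree.
Such a matching misses an \emph{even} number of the leaves outside the tree.
Comparing it with a matching that misses an \emph{odd} number of them gives an alternating path from one of these leaves to the tree, and an exchange along this path makes the tree larger.

Section~\ref{sec:ext} describes this step and Section~\ref{sec:find} supplies the second matching.
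The theorem is deduced in Section~\ref{sec:proof}.
Several ingredients come from earlier work, notably from~\cite{Ma26}, and we credit them where they appear.
Our contribution is the parity argument, together with the weaker invariant that it permits.
Section~\ref{sec:compare} explains what this saves.

\section{Partial Decompositions and their Extension}
\label{sec:ext}
Graphs are finite and simple, while multigraphs may have parallel edges but no loops.
Connected graphs are non-empty, a path may be a single vertex, and deleting edges does not delete any vertices.
A matching \emph{covers} the ends of its edges and \emph{misses} all other vertices.
The symmetric difference $M\sd N$ of two matchings forms disjoint paths and cycles whose edges alternate between $M$ and $N$.
The ends of these paths are the vertices covered by exactly one of the two matchings.

Throughout, $G$ is a connected cubic graph.
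We fix a 2-regular subgraph $\calC$ of $G$, possibly empty, that is maximal subject to
\[
H=G-E(\calC)
\]
being connected, and we set $L=V(\calC)$.
In $H$, the vertices of $L$ have degree~1 and all others have degree~3.
It remains to decompose $H$ into a spanning tree and a matching.
This first step is the standard one, see~\cite{HKO18}.

We need two definitions.
The first describes the tree while it is growing.
\begin{definition}
A \emph{partial decomposition} is a pair $(T,M)$ in which $M$ is a matching of $H$ and $T$ is a component of $H-M$ such that
\begin{itemize}
\item $T$ is a tree containing a vertex of $L$, and
\item $M$ covers every vertex outside $V(T)\cup L$.
\end{itemize}
\end{definition}
The other components of $H-M$ are thus cycles and paths, and we place no further condition on them.
The second definition describes the matching with which $M$ will be compared.
\begin{definition}
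Let $B\subseteq L$.
A matching of $H$ is \emph{$B$-odd} if it covers every vertex outside $L$ and misses an odd number of vertices of $B$.
\end{definition}

\begin{lemma}
\label{lem:extend}
Let $(T,M)$ be a partial decomposition and $B=L\setminus V(T)$.
If $H$ has a $B$-odd matching $N$, then there is a partial decomposition $(T',M')$ with $T\subsetneq T'$.
\end{lemma}
\begin{proof}
In the components of $H-M$ other than $T$, the vertices of odd degree are exactly the vertices of $B$ missed by $M$.
So $M$ misses an even number of vertices of $B$.
As $N$ misses an odd number, an odd number of vertices of $B$ are ends of paths of $M\sd N$.
Hence one of these paths has exactly one end $y$ in $B$.
Its other end lies in $T$, because both matchings cover all vertices outside $V(T)\cup B$.

Let $P=y\ldots ut$ be the part of this path from $y$ to its first vertex $t$ in $T$, where possibly $u=y$.
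Since $T$ is a component of $H-M$, we have $ut\in M$.
Set $M'=M\sd E(P)$.
The inner vertices of $P$ trade one matching edge for another, $t$ loses its matching edge, and $y$ has degree~1 in $H$.
Thus $M'$ is a matching, and it still covers every vertex outside $V(T)\cup L$.

The only edge of $P$ with an end in $T$ is $ut$.
So in $H-M'$ the set $V(T)$ still induces $T$, and $ut$ is the only edge leaving it.
In $(H-M')-V(T)$ all degrees are at most~2 and $u$ has degree at most~1, so the component $Q$ containing $u$ is a path.
Therefore $T'=(T\cup Q)+ut$ is a tree and a component of $H-M'$.
\qed
\end{proof}

Exchanging edges along an alternating path, up to its first vertex in the tree, is an idea of Ma~\cite[Lemma~3.3]{Ma26}.
That such an exchange attaches a path to the tree is used by Heinrich and Volk~\cite[Theorem~7]{HV26}.
The difference lies in the first paragraph of the proof, which finds the alternating path however many vertices of $L$ are still outside the tree.

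\section{Finding Cycles and Matchings}
\label{sec:find}
We now show that the matchings required by Lemma~\ref{lem:extend} exist.
We begin with the one consequence of the maximality of $\calC$ that we need.
\begin{lemma}
\label{lem:cycles}
Every connected subgraph of $H$ that contains $L$ has a vertex on each cycle of $H$.
\end{lemma}
\begin{proof}
Otherwise there is a maximal vertex set $K\supseteq L$ such that $H[K]$ is connected and $R=H-K$ contains a cycle.
As $H$ is connected, some vertex $x$ of $R$ has a neighbour in $K$.
For every such $x$, the graph $R-x$ is a forest by the maximality of $K$.
So $x$ lies on a cycle of $R$ and has degree~2 in $R$.
All other vertices of $R$ have degree~3 in $R$.

The forest $R-x$ has at most $|V(R)|-2$ edges, so $R$ has at most $|V(R)|$ edges.
This leaves no room for a vertex of degree~3.
Hence $R$ is 2-regular and each of its vertices has a neighbour in $K$.
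But then $H-E(R)$ is connected, and the 2-regular graph $\calC\cup R$ contradicts the choice of $\calC$.
\qed
\end{proof}

This lemma also follows from a theorem of Borse and Waphare~\cite{BW13}, which is used in both~\cite{Ma26} and~\cite{HV26}.
Enlarging a connected set until only a cycle is left is a classical way to find non-separating cycles, compare Thomassen and Toft~\cite{TT81}.

Next we recall a form of Sch\"onberger's strengthening~\cite{Sch34} of Petersen's theorem.
We include its usual derivation from Tutte's theorem~\cite{Tut47}, which says that a multigraph has a perfect matching if and only if deleting any vertex set $X$ leaves at most $|X|$ components of odd order.
\begin{lemma}
\label{lem:avoid}
For every edge $e$ of a bridgeless cubic multigraph $F$, there is a perfect matching of $F$ that does not contain $e$.
\end{lemma}
\begin{proof}
Let $X\subseteq V(F)$ and let $(F-e)-X$ have $q$ components of odd order.
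The number of edges of $F$ leaving such a component is odd, as $F$ is cubic, and so it is at least~3, as $F$ is bridgeless.
Apart from $e$, which is counted at most twice, these edges end in $X$.
Thus $3q-2\leq 3|X|$, so $q\leq |X|$ and Tutte's theorem applies to $F-e$.
\qed
\end{proof}

\begin{lemma}
\label{lem:odd}
If $\emptyset\neq B\subsetneq L$, then $H$ has a $B$-odd matching.
\end{lemma}
\begin{proof}
Let $A=L\setminus B$.
Add to $H$ two new vertices $a$ and $b$, the edge $ab$, and two cycles of new edges: $Z_A$ with vertex set $A\cup\{a\}$ and $Z_B$ with vertex set $B\cup\{b\}$.
Here a cycle on two vertices is a pair of parallel edges.
The result is a cubic multigraph $F$.

Since $H$ is connected, every new edge lies on a cycle of $F$.
Suppose that an edge $e$ of $H$ is a bridge of $F$.
The new edges connect all of $L$, so one of the two components of $H-e$ contains $L$.
The other then has minimum degree at least~2 and contains a cycle, contrary to Lemma~\ref{lem:cycles}.
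So $F$ is bridgeless.

By Lemma~\ref{lem:avoid}, $F$ has a perfect matching $N^*$ with $ab\notin N^*$.
The matching $N=N^*\cap E(H)$ covers every vertex of $H$ outside $L$.
The edges of $N^*$ on $Z_B$ cover exactly $b$ and the vertices of $B$ missed by $N$.
Hence the number of the latter is odd.
\qed
\end{proof}

Ma also obtains his second matching from a cubic supergraph, which he builds by attaching a tree~\cite[Lemma~3.5]{Ma26}.
We attach two cycles joined by an edge because this lets us prescribe the parity on $B$.

\section{Proof of the main Theorem}
\label{sec:proof}
To prove Theorem~\ref{thm:main}, we find a first partial decomposition and extend it as far as possible.
\begin{proof}
For any vertex $v$, the graph $G-v$ has minimum degree at least~2 and contains a cycle.
If $L$ were empty, then $H=G$ and the single vertex $v$ would violate Lemma~\ref{lem:cycles}.
So $\calC$ contains a cycle and $|L|\geq 3$.
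By Lemma~\ref{lem:odd}, some matching $M_0$ of $H$ covers every vertex outside $L$.
A component $T_0$ of $H-M_0$ that contains a vertex of $L$ is a path, so $(T_0,M_0)$ is a partial decomposition.

Now take a partial decomposition $(T,M)$ with $T$ as large as possible.
The set $L\setminus V(T)$ is a proper subset of $L$, so by Lemmas~\ref{lem:odd} and~\ref{lem:extend} it is empty.
Any component of $H-M$ other than $T$ would therefore be a cycle disjoint from $T$, which Lemma~\ref{lem:cycles} forbids.
Hence $T=H-M$ is a spanning tree of $G$, and $T$, $\calC$, and $M$ form a 3-decomposition.
\qed
\end{proof}

\section{Comparing the Proof with those already known}
\label{sec:compare}
Bachtler and Krumke~\cite{BK22} also extend a tree step by step, but they follow the cycles of the given 2-factor.
This requires four kinds of boundary vertices, a decomposition of the centre of the star, and three lemmas on its tips, two of which analyse the chords of a cycle in detail.
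None of this is needed here.

The proofs of Ma~\cite{Ma26} and of Heinrich and Volk~\cite{HV26} are the closest to ours.
Both rest on an auxiliary theorem about bridgeless subcubic graphs, whose vertices of degree~2 play the role of $L$.
In their exchange step, all but one of these vertices are already in the tree, so that the alternating path has nowhere else to end.
To arrange this, they use induction on the number of vertices of degree~2.
Even in the shorter version~\cite{HV26}, the proof consequently involves
\begin{itemize}
\item a base case with a matching argument of its own,
\item suppressing a vertex and restoring it, with four cases for the position of the edge that replaced it, and
\item a second induction to remove bridges, with a separate treatment of graphs that have fewer than two vertices of degree~2.
\end{itemize}
The parity argument makes the auxiliary theorem and all three of these steps unnecessary.
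Any number of vertices of $L$ may wait outside the tree, as isolated vertices or ends of paths of $H-M$, so the tree grows in one fixed graph.
This graph may have bridges, and Lemma~\ref{lem:odd} provides the first tree as well as every extension.
Nothing has been moved into citations: Tutte's theorem is also used in~\cite{HV26}, and the two other results quoted there, the lemma of Borse and Waphare and the reduction from~\cite{HKO18}, are replaced above by Lemma~\ref{lem:cycles} and the choice of $\calC$.

We know the proof of Kostochka, Ma, Wu, and Xiang~\cite{KMWX26} only through the account in~\cite{HV26}, and so do not compare it with ours step by step.
Heinrich and Volk single out two points in which their proof differs from it: their reformulation of Ma's auxiliary theorem and their use of Tutte's theorem in place of Sch\"onberger's.

\end{document}
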